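\documentclass[12pt]{article}

\usepackage{amssymb, latexsym, amsmath}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\im}{\operatorname{Im}}

\def\c{\mathbb{C}}
\def\r{\mathbb{R}}
\def\z{\mathbb{Z}}
\def\T{\mathbf{T}}
\def\t{\mathbf{t}}
\def\L{\mathcal{L}}

\title{Bi-Hermitian partners of Kato surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine all pairs of compact complex surfaces which are the two complex structures of a bi-Hermitian metric, when one of them is a Kato surface. If the numerically anti-canonical divisor is connected, a parabolic Inoue surface of real type is paired exactly with an explicit family of blown-up Hopf surfaces, while an intermediate surface can only be paired with itself or its conjugate.
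\end{abstract}

\section{Introduction}

Let $M$ be a compact connected four-manifold. A bi-Hermitian structure on $M$ is a conformal class with two orthogonal integrable complex structures $J_\pm$ which give the same orientation and satisfy $J_+\neq\pm J_-$ somewhere. We call the complex surfaces $S_\pm=(M,J_\pm)$ {\it partners}. Changing the sign of $J_-$ replaces $S_-$ by its conjugate, so partners are always listed up to conjugation.

Most of the literature asks which surfaces have a partner. By \cite{po97} and \cite{agg99}, the locus $\{J_+=\pm J_-\}$ supports on each of $S_\pm$ an effective or zero divisor $\T=F\otimes K^*$, with $F$ flat of real type. Thus $\T$ is numerically anti-canonical (NAC). The number $\t$ of its connected components is at most $2$, and it is not zero on a Kato surface, where $K^2<0$. For even $b_1$ the existence question was settled by Goto \cite{go12}. For odd $b_1$, the minimal models of $S_\pm$ are Hopf or Kato surfaces \cite{ap01}, \cite{dl06}.

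Kato examples with $\t=2$ come from \cite{le91} and \cite{fp10}. Fujiki and Pontecorvo then proved that an unbranched Kato surface has a partner with $\t=1$ exactly when it is a parabolic Inoue surface of real type \cite[Theorem 4.3]{fp16}. For the branched, or intermediate, surfaces an obstruction was found by Apostolov and Dloussky \cite{ad22}, and existence is left as a question in the survey \cite{po25}.

\medskip
We ask here what the partners are. The earlier answers known to us concern $\t=2$: the metrics of \cite{fp10} pair a hyperbolic Inoue surface with its transpose, and diagonal Hopf surfaces are treated in \cite{su19}. The metrics of \cite{fp16} come from a deformation argument which does not identify $S_-$. Theorems \ref{two}, \ref{main} and \ref{inter} show that the following list is complete for Kato surfaces $S$ with $b_2(S)=b$, and that every pair in it occurs.

\begin{center}
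\begin{tabular}{|p{4.6cm}|c|p{6.4cm}|}
\hline
$S$ & $\t$ & partners of $S$\\ \hline
parabolic Inoue & 2 & $S$\\ \hline
hyperbolic Inoue & 2 & the transpose ${}^tS$\\ \hline
parabolic Inoue, with parameter $\alpha\in(0,1)$ & 1 & the Hopf surfaces with contraction $(\alpha z+\epsilon w^m,\beta w)$, blown up at $b$ distinct points of the circle $\{z>0,\ w=0\}$\\ \hline
intermediate of index one, with $0<\lambda<k^{-2}$ & 1 & $S$\\ \hline
\end{tabular}
\end{center}

\noindent Here $k$ and $\lambda$ are the usual invariants of the germ, see (\ref{germ}). The third line refines the theorem of Fujiki and Pontecorvo. In their situation the second surface is never minimal, and is not even bimeromorphic to a Kato surface. The eigenvalue $\beta$ and the positions of the points on the circle are arbitrary, and for $\epsilon=0$ our metrics are explicit. The main content of the fourth line is a Torelli-type rigidity, valid for every bi-Hermitian structure.

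\medskip
We work throughout with the description of the case $\t=1$ given by Apostolov, Bailey and Dloussky \cite{abd15}. The explicit metrics use the Gibbons--Hawking ansatz in the generalized K\"ahler form due to Streets and Ustinovskiy \cite{su20}, compactified in the manner of LeBrun \cite{le91}.

\section{Kato surfaces and forms on the universal cover}

We recall some facts from \cite{ka77} and \cite{dl84}. Let $B\subset\c^2$ be a ball and $\pi:\hat B\to B$ a sequence of $b\ge1$ blow-ups, the first at $0$ and each of the others at a point of the preceding exceptional curve. Let $\iota:\bar B\to\hat B$ be an embedding with $\iota(0)$ on the last curve. The Kato surface $S$ of these data depends only on the conjugacy class of the contracting germ $f=\pi\circ\iota$, so we may shrink $B$ freely.

We have $\pi_1(S)=\z$. The compact curves of the universal cover $\tilde S$ are smooth rational curves $D_j$, $j\in\z$, numbered in order of creation, and a generator $\gamma$ of the deck group sends $D_j$ to $D_{j+b}$. There are an open neighbourhood $U$ of the attracting end of $\gamma$ and a holomorphic map $\Pi:U\to B$ with $\Pi\gamma=f\Pi$, which collapses $\bigcup_{j\geq1}D_j$ to $0$ and is biholomorphic over $B\setminus\{0\}$. Any curve can be taken as $D_0$, for a suitable germ $f$. The group $H_2(\tilde S,\z)$ has a basis $e_j$ with
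\be\label{basis}
e_i\cdot e_j=-\delta_{ij},\qquad K\cdot e_j=-1,\qquad D_j=e_j-e_{j+1}-\dots-e_{j+n_j},
\ee
where $n_j\geq1$, and the centre of the $i$-th blow-up lies on $D_j$ exactly when $j<i\leq j+n_j$.

A Kato surface containing an elliptic curve $E$ is a parabolic Inoue surface. In this case all $n_j=1$, the rational curves form a cycle $C$ disjoint from $E$, and $K^*=E+C$. The lift $\tilde E$ satisfies $\tilde E\cdot e_j=1$. There is a holomorphic function $z$ on $\tilde S$ with divisor $\sum D_j$ which identifies $\tilde E$ with $\c^*$, and $z\circ\gamma=\alpha z$ with $0<|\alpha|<1$. The surface is determined by $b$ and $\alpha$ \cite[\S3]{fp10}, and we write $S_{b,\alpha}$. It is of real type when $\alpha\in(0,1)$.

\medskip\noindent{\it Weights}

A function or form on the universal cover has {\it weight} $a$ if $\gamma^*$ multiplies it by $a$. Functions of weight $a$ are the sections of a flat bundle $\L(a)$, whose Gauduchon degree is a fixed non-zero multiple of $\log|a|$. On a Kato surface this degree is positive for $|a|<1$, because the locally conformally K\"ahler metrics of \cite{br11} lift to K\"ahler forms of weight less than $1$. The same holds on a blown-up primary Hopf surface if $\gamma$ is the contraction, as one sees from its eigenfunctions. So in both cases the degree singles out $\gamma$ among the two generators. By \cite[Proposition 2.1]{fp16}:
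\be\label{gen}
\text{$S_\pm$ single out the same generator if $\t=1$, and inverse ones if $\t=2$.}
\ee

When $\t=1$ we choose the sign of $J_-$ so that $J_-=J_+$ along $\T$. Then $J_+\neq-J_-$ everywhere, so the two structures are homotopic and have the same first Chern class.

\begin{Proposition}\label{dict} {\rm \cite[Propositions 2.3, 2.4]{abd15}}
Let $(M,J_+)$ be a compact complex surface with $\pi_1(M)=\z$. The bi-Hermitian structures with $J_+\neq-J_-$ everywhere are those given by the following data on $\tilde M$, both of the same weight $a>0$:
\begin{enumerate}
\item a $J_+$-meromorphic $2$-form $\Omega_+$ without zeros;
\item a smooth closed real $2$-form $\omega$ taming $J_+$, with $(\Omega_++\omega)^2=0$.
\end{enumerate}
Here $\T$ is the polar divisor of $\Omega_+$, and
\be\label{diff}
J_-=J_++Q\omega,
\ee
where $Q$ is the smooth bivector $(\im\Omega_+)^{-1}$. The form $\Omega_-=\Omega_++\omega$ is $J_-$-meromorphic without zeros.
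\end{Proposition}

In \cite{abd15} the sign of $J_-$ is the opposite one, and $\Omega_+$ is a constant multiple of the inverse of the twisted Poisson structure. The quadratic equation given there amounts to $(J_++Q\omega)^2=-1$, which is $\Omega_-^2=0$. The polar divisors of $\Omega_\pm$ have the same support and homology class, so they coincide when the components of $\T$ are homologically independent.

We end the section with two ways of recognizing a Kato surface.

\begin{Lemma}\label{minimal}
If $S_+$ is a Kato surface and $\T$ contains all its rational curves, then $S_-$ is a Kato surface with the same rational curves.
\end{Lemma}
\pf The $D_j$ are $J_-$-holomorphic, since $J_-=\pm J_+$ along them. A $(-1)$-curve of $S_-$ would lift to a curve $\Gamma$ in a class $\pm e_j$. It is none of the $D_i$, because $D_i^2\leq-2$. By (\ref{basis}) it meets both $D_j$ and $D_{j-1}$, so its intersection with the lifted NAC divisor of $S_-$ is at least $2$. This contradicts adjunction. Hence $S_-$ is minimal with $b_2=b$, so it is a Kato surface and has exactly $b$ rational curves. \epf

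\begin{Lemma}\label{recog}
Let $X$ be a bi-Hermitian surface with $\pi_1(X)=\langle\gamma\rangle\cong\z$ and $b_2(X)=b$. Let $z$ be a holomorphic function on $\tilde X$ of weight $\alpha$, $0<|\alpha|<1$, which maps some invariant curve isomorphically onto $\c^*$. Suppose that its divisor is a reduced infinite chain of smooth rational curves, which $\gamma$ shifts by $b$ steps. Then $X\cong S_{b,\alpha}$.
\end{Lemma}
\pf Since $X$ contains an elliptic curve and a cycle, its minimal model is a parabolic Inoue surface. So $X$ has exactly $b_2(X)=b$ rational curves, and all of them lie in the cycle. Their lifts have square $-2$ because the chain is a principal divisor. Thus $X$ is minimal, and its parameter is read off from the elliptic curve. \epf

\section{Partners with $\t=2$}

This case follows quickly from \cite{le91} and \cite{fp10}. A hyperbolic Inoue surface $S$ is determined by the cyclic sequence of self-intersections of either of its two cycles, read in the direction of $\gamma$. Reversing the sequence gives the transpose ${}^tS$, see \cite[\S3]{fp10}.

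\begin{Theorem}\label{two}
A surface $S'$ is a partner with $\t=2$ of a Kato surface $S$ if and only if, up to conjugation, either $S$ is parabolic Inoue and $S'\cong S$, or $S$ is hyperbolic Inoue and $S'\cong{}^tS$.
\end{Theorem}
\pf If $\t=2$ then $\T$ is anti-canonical \cite[Proposition 2.1]{fp16}. By \cite[Lemma 3.2]{fp10}, $S_+$ is a parabolic or hyperbolic Inoue surface, and $\T$ is the union of all its curves. By Lemma \ref{minimal}, $S_-$ is of the same kind. In the parabolic case arrange $J_-=J_+$ along $E$. The two surfaces then have the same covering $\tilde E\to E$, hence the same $\alpha$. In the hyperbolic case they have the same cycles, read in opposite directions by (\ref{gen}).

Conversely, every pair $(S,{}^tS)$ is realized in \cite{fp10}. For $S_{b,\alpha}$ we use the construction of \cite{le91}, see also \cite[Example 3.13]{su20}. On hyperbolic space $\{(z,\rho)\in\c\times\r^{>0}\}$, with metric $h$, let $V$ be $1$ plus the sum of the Green functions of the points $p_j=(0,|\alpha|^{j/b})$. Let $\eta$ be a circle connection with curvature $*dV$. LeBrun adds to the circle bundle the points $p_j$ and the boundary $\c^*$ as fixed loci. On the resulting simply connected manifold, $\rho^2(Vh+V^{-1}\eta^2)$ is K\"ahler for a complex structure $J_+$. The function $z$ is holomorphic, and its divisor is the chain of spheres over the axis.

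Orientation preserving isometries which permute the $p_j$ lift to conformal maps, and the lifts are holomorphic if the isometry fixes $\infty$. Let $J_-$ be the pull-back of $J_+$ by the lift of a half-turn which fixes $p_0$ and exchanges $0$ and $\infty$. A lift $\gamma$ of $(z,\rho)\mapsto(\alpha z,|\alpha|\rho)$ preserves both $J_+$ and $J_-$. The quotient has Euler number $b$, so $b_2=b$, and $S_+=S_{b,\alpha}$ by Lemma \ref{recog}. The structures $J_\pm$ turn the circle direction into the directions of the geodesics to $\infty$ and to $0$. So for $\rho>0$ they agree up to sign exactly over the axis. Thus $\T\supset C$, and $\t=2$ because every NAC divisor contains $E$. \epf

\begin{Remark}\rm
The construction allows non-real $\alpha$, in contrast with the reality condition of \cite[Proposition 3.4]{fp16}. The comparison of the normal bundles of $C$ made there appears to omit a conjugation, since $J_-=-J_+$ on $C$ when $J_-=J_+$ on $E$. We do not use that proposition. \hfill$\bigtriangleup$
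\end{Remark}

\section{Partners of unbranched surfaces with $\t=1$}

For $\alpha\in(0,1)$ consider the Hopf surfaces defined by the contractions
\be\label{hopf}
(z,w)\mapsto(\alpha z+\epsilon w^m,\ \beta w),\qquad 0<|\beta|<1,\quad m\geq 1,\quad \epsilon(\alpha-\beta^m)=0 .
\ee
No inequality between $\alpha$ and $|\beta|$ is assumed. The ray $\{z>0,\ w=0\}$ projects to a circle in the elliptic curve $\{w=0\}$.

\begin{Theorem}\label{main}
Let $S$ be an unbranched Kato surface with $b_2(S)=b$. A surface $S'$ is a partner of $S$ with $\t=1$ if and only if $S=S_{b,\alpha}$ with $\alpha\in(0,1)$, and $S'$ is the blow-up of a Hopf surface {\rm(\ref{hopf})} at $b$ distinct points of this circle.
\end{Theorem}

By \cite[Theorem 4.3]{fp16} and its proof, $\t=1$ forces $S=S_{b,\alpha}$ with $\alpha\in(0,1)$, $\T=E$ and $F=C^*$. So the weight in Proposition \ref{dict} is $a=\alpha$. Necessity then follows from the next result, whose proof is modelled on the period computation for rational anti-canonical pairs \cite{lo81}.

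\begin{Proposition}\label{periods}
Let $S_+=S_{b,\alpha}$ and $\t=1$. Then $S_-$ is the blow-up of a Hopf surface {\rm(\ref{hopf})}, with $\Omega_-$ a multiple of $dz\wedge dw/w$, at the points $(q_j,0)$, where
$$q_j=\frac1{2\pi}\sum_{i\geq j}\int_{D_i}\omega .$$
In particular $q_j>q_{j+1}>0$ and $q_{j+b}=\alpha q_j$.
\end{Proposition}
\pf Both forms $\Omega_\pm$ have a simple pole along $\tilde E=\c^*$. Their residues are holomorphic of weight $\alpha$, hence are multiples of $dz$. A class orthogonal to $\tilde E$ is represented by a cycle in $\tilde M\setminus\tilde E$, which is unique in homology up to tubes over loops in $\tilde E$. As $dz$ is exact, $\Omega_-$ has a well defined period on such a class. Since $\Omega_+$ vanishes on $D_j$,
\be\label{per}
\int_{e_j-e_{j+1}}\Omega_-=\int_{D_j}\omega>0 .
\ee

Each $(-1)$-curve of $S_-$ meets the NAC divisor $E$ once, and its contraction leaves $E$ smooth and NAC. So $S_-$ arises from its minimal model $X$ by successively blowing up points of the elliptic curve. If $X$ were a parabolic Inoue surface, $\tilde S_-$ would contain a $(-2)$-curve disjoint from $\tilde E$. Its class would be $e_i-e_j$ with $i\neq j$, and its period would vanish, against (\ref{per}). Hence $X$ is a primary Hopf surface, and $\gamma$ is its contraction by (\ref{gen}).

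By Hartogs' theorem, $\Omega_-=dz_1\wedge dz_2/h$ on $\c^2$ with $h$ entire. The residue of such a form has a pole at any singular point of $\{h=0\}$. Ours is a multiple of $dz$, so the curve is smooth at the origin. Put $\gamma$ in Kodaira's normal form. If it is not diagonal, the only invariant curve is a coordinate axis. If it is diagonal, a smooth invariant curve is $z_2+cz_1^n=0$ up to exchanging the variables, and this eigenfunction can replace $z_2$. In both cases $\gamma$ takes the form (\ref{hopf}) with $\tilde E=\{w=0\}$. The eigenfunction $h/w$ has no zeros, so it is constant.

The total exceptional curves of $\tilde S_-$ form a basis of $H_2(\tilde M,\z)$. They have square $-1$ and meet $\tilde E$ once, so their classes are the $e_j$. Let $e_j$ lie over $(q_j,0)$; then $q_{j+b}=\alpha q_j$. Represent $e_j-e_{j+1}$ by the two exceptional curves, with small discs around $\tilde E$ removed, joined by a tube over a path in $\tilde E$. The residue theorem gives the period $c(q_j-q_{j+1})$, with $c\neq0$ independent of $j$. Rescale $z$ so that $c=2\pi$. Summing (\ref{per}) gives the formula, since $q_j\to0$ as $j\to+\infty$. \epf

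For the converse fix $\alpha\in(0,1)$ and a strictly decreasing sequence $q_j>0$ with $q_{j+b}=\alpha q_j$.

\medskip\noindent{\it The ansatz}

We write the ansatz of \cite{su20} in a form which is linear in all the unknowns. Let $V=(V_1,V_2,V_3)$ be functions on a domain of $\r^3$ with
\be\label{gh}
V_2=V_1+V_3,\qquad \partial_1^2V_1+\partial_2^2V_2+\partial_3^2V_3=0 .
\ee
Then $\sum_i\partial_iV_i\,{*dx_i}$ is closed. If it is the curvature $d\eta$ of a circle connection with fibres of length $2\pi$, the forms
$$\omega_i=dx_i\wedge\eta+V_i\,{*dx_i}$$
are closed, and $\omega_i\wedge\omega_j=2\delta_{ij}V_i\,dx_1\wedge dx_2\wedge dx_3\wedge\eta$. Put $z_\pm=x_1\mp x_3+ix_2$ and
\be\label{forms}
\Omega_\pm=\omega_1\mp\omega_3+i\omega_2=-i\,dz_\pm\wedge(V_1dx_3\pm V_3dx_1+i\eta),\qquad \omega=2\omega_3 .
\ee
Where $V_1,V_3>0$, the closed decomposable forms $\Omega_\pm$ define complex structures $J_\pm$ for which $z_\pm$ is holomorphic, and $\Omega_-=\Omega_++\omega$. The $(1,1)$-part of $\omega_3$ for $J_+$ is $(V_3\omega_1+V_1\omega_3)/V_2$. It has positive square and is positive on the curves $z_+=\text{const}$. So $\omega$ tames $J_+$.

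One solution of (\ref{gh}) is $(1,1,0)/2x_3$. For each $\mu>0$ another is
$$W_\mu=\frac{(1,\,1+\mu,\,\mu)}{2\rho_\mu},\qquad \rho_\mu^2=\mu(1+\mu)x_1^2+\mu x_2^2+(1+\mu)x_3^2 .$$
Indeed, put $(c_1,c_2,c_3)=(1,1+\mu,\mu)$ and $x_i=\sqrt{c_i}\,y_i$. Then $\omega_i/\sqrt{c_i}$ are the classical Gibbons--Hawking forms of the potential $1/2|y|$, that is, the flat hyperk\"ahler forms of $\r^4$.

Let $Y=\{x_3\geq0\}\setminus\{0\}$, $p_j=\frac12(q_j,0,q_j)$ and $p_j^*=\frac12(q_j,0,-q_j)$. For $\mu>0$, $0<\delta\leq1$ and $\kappa>2\sqrt\delta$ we take
\be\label{sol}
V=\frac{(1,1,0)}{2x_3}-\sqrt{1+\delta}\;W_\delta+\kappa W_1+\sum_{j\in\z}\big(W_\mu(x-p_j)-W_\mu(x-p_j^*)\big).
\ee
On compact sets the terms of the series, with their derivatives, are $O(\min(q_j,q_j^{-1}))$ for large $|j|$. So $V$ solves (\ref{gh}), and $V(\alpha x)=\alpha^{-1}V(x)$. Each term of the series is non-negative on $Y$. From $\rho_\delta\geq\sqrt{1+\delta}\,x_3$ and $\rho_\delta^2\geq\delta\rho_1^2/2$ we get
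$$V_1\geq\frac\kappa{2\rho_1}>0,\qquad V_3\geq\frac{\kappa-2\sqrt\delta}{2\rho_1}>0 .$$

\begin{Proposition}\label{explicit}
The solution {\rm(\ref{sol})} gives bi-Hermitian structures with $\t=1$ and $S_+=S_{b,\alpha}$, for which $S_-$ is the diagonal Hopf surface $(\alpha z,\beta w)$ blown up at the points $(q_j,0)$. The argument of $\beta$ can be chosen freely, and
\be\label{beta}
|\beta|^2=\alpha^{\,1+\kappa-\sqrt{1+\delta}}\Big(\frac\mu{1+\mu}\Big)^b .
\ee
\end{Proposition}
\pf The first term of (\ref{sol}) does not contribute to the curvature, which is therefore smooth up to $x_3=0$. The space $Y\setminus\{p_j\}$ is simply connected, and its second homology is generated by small spheres about the $p_j$, on which the curvature has period $-2\pi$. So the connection $\eta$ exists and is unique up to isomorphism. We form $\tilde M$ from the circle bundle by adding a point over each $p_j$ and collapsing the fibres over $x_3=0$.

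Near $p_j$, the function $V-W_\mu(x-p_j)$ is smooth. In a suitable gauge the $\omega_i$ are therefore the constant forms on $\r^4$ described above, plus pull-backs of smooth forms by the quadratic map $\r^4\to\r^3$. These pull-backs vanish at the origin. So $\Omega_\pm$ and $\omega$ extend smoothly, $\Omega_\pm\wedge\bar\Omega_\pm\neq0$, and $\omega$ still tames $J_+$.

Near $x_3=0$ write $\eta=d\theta+\eta_0$, and use $x_1,x_2$ and $v=\sqrt{x_3}\,e^{i\theta}$ as smooth coordinates. The last factor of $\Omega_\pm$ in (\ref{forms}) is $dv/v$ plus a smooth form. Hence $J_\pm$ extend, and $\Omega_\pm$ have simple poles along the curve $\tilde E=\{v=0\}$, which $z_\pm$ identify with $\c^*$. The form $\omega_3$ is smooth, and along $\tilde E$ it equals the positive form $i\,dv\wedge d\bar v+V_3\,dx_1\wedge dx_2$.

The dilation $x\mapsto\alpha x$ preserves the curvature, so it has a lift $\gamma$ preserving $\eta$, unique up to the circle action. The lift extends continuously, hence holomorphically, to $\tilde M$, and our forms have weight $\alpha$. Proposition \ref{dict} gives a bi-Hermitian structure with $\T=E$ on the compact manifold $M=\tilde M/\langle\gamma\rangle$. Since $Y$ is contractible and the circle action has fixed points, $\tilde M$ is simply connected. The fixed set in $M$ is a torus and $b$ points, so $b_2(M)=\chi(M)=b$. The $p_j$ lie on the ray $z_+=0$, so the divisor of $z_+$ is the reduced chain of spheres $D_j$ over the segments $[p_{j+1},p_j]$. Lemma \ref{recog} gives $S_+=S_{b,\alpha}$.

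As $\int_{D_j}\omega=2\pi(q_j-q_{j+1})$, Proposition \ref{periods} shows that $S_-$ is a Hopf surface (\ref{hopf}) blown up at the given points. The curve $\{z_-=0\}$ gives a second elliptic curve, so $\epsilon=0$. The eigenfunction $z_-$ then has the form $cz+c'w^m$ with $c\neq0$, so $\gamma$ acts on $\{z_-=0\}\cong\c^*$ with multiplier $\beta$. This curve lies over the ray $x=(-u,0,u)$, and by (\ref{forms}) its logarithmic differential is $V_2\,du+i\eta$. Composing $\gamma$ with the circle action therefore changes $\arg\beta$ at will, and
$$-\log|\beta|=\int_\alpha^1V_2(-u,0,u)\,du .$$
On this ray the second component of every $W_\mu$ is $1/2u$. So the first three terms of (\ref{sol}) contribute $-\frac12(1+\kappa-\sqrt{1+\delta})\log\alpha$. By homogeneity, each class of $j$ modulo $b$ contributes
$$\frac12\int_0^\infty\Big[\Big(u^2+2\,\frac{\mu-1}{\mu+1}\,u+1\Big)^{-1/2}-\frac1{u+1}\Big]du=\frac12\log\frac{1+\mu}\mu .$$
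This proves (\ref{beta}). \epf

\noindent{\it End of the proof of Theorem \ref{main}.} The exponent of $\alpha$ in (\ref{beta}) takes every positive value and $\mu$ is arbitrary. So every $\beta$ with $0<|\beta|<1$ occurs, and it remains to treat $\epsilon\neq0$. We use a Hamiltonian deformation of the kind introduced in \cite{agg99}.

Start from Proposition \ref{explicit} with $\beta^m=\alpha$, and write $\Omega_-=c\,dz\wedge dw/w$. Choose a thin spherical shell $N\subset\c^2$ about the origin which misses the points $(q_j,0)$. Let $\chi$ be a cut-off function equal to $0$ near its inner boundary and to $1$ near its outer boundary $\Sigma$. Put $u=\chi\im(cw^m/m)$ and define $\Xi$ by $i_\Xi\im\Omega_-=du$. This vector field is smooth because $Q$ is. Its flow $\varphi_s$ is the identity near the inner boundary, and equals $g_s(z,w)=(z+sw^m,w)$ near $\Sigma$. Since $i_\Xi\Omega_-=2i\partial u$,
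$$\sigma_s:=\varphi_s^*\Omega_--\Omega_-=\int_0^s\varphi_t^*(2i\bar\partial\partial u)\,dt .$$
For small $s$ this is a small smooth closed real form with compact support in $N$. So $\omega+\sum_{n\in\z}\alpha^{-n}\gamma^{n*}\sigma_s$ still satisfies the conditions of Proposition \ref{dict}, with $J_+$ and $\Omega_+$ unchanged.

The new second structure is $\varphi_s^*J_-$ on $N$. Thus the new $S_-$ is the blown-up region between $\gamma\Sigma$ and $g_s\Sigma$, with its boundaries identified by
$$\gamma g_s^{-1}(z,w)=(\alpha z-s\alpha w^m,\beta w).$$
Rescaling $w$ turns $-s\alpha$ into any given $\epsilon\neq0$. \epf

\section{Intermediate surfaces}

On an intermediate Kato surface the union $D$ of all curves is connected, has arithmetic genus one, and has negative definite intersection matrix. We choose the numbering so that the centre of the first blow-up lies on $D_0$ only. Then $\tilde D$ appears in $B$ as a smooth curve $\{z=0\}$. The orders $\nu_j$ of $z\circ\Pi$ along the $D_j$, $j\geq 0$, are determined by the $n_j$. The invariant $k=\nu_b$ is at least $2$, because some centre is a node. We have $z\circ f=z^ke^\phi$ with $\phi$ holomorphic, and after multiplying $z$ by $\exp\sum_{n\geq0}k^{-n-1}\phi\circ f^n$ we have $z\circ f=z^k$.

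The surface has {\it index one} if it has a NAC divisor $\T$. Equivalently, $\tilde S$ carries a meromorphic $2$-form $\Omega$ without zeros, of some weight $a\in\c^*$. This form is unique up to scale, and we put $\lambda=a/k$. Since $\tilde\T\cdot D_j=1-n_j\leq0$, every curve meeting $\T$ lies in $\T$. So $\T\geq D$, and any bi-Hermitian structure has $\t=1$.

Choose the coordinate $w$ so that $\Omega=z^{-r-1}dz\wedge dw$ on $B$. Then $\Omega=\tau\wedge du$, with $\tau=dz/z$ and $u=w/z^r$. The equation $f^*\Omega=a\Omega$ gives $u\circ f=\lambda u+R(z)$, which is Favre's form \cite{fa00}:
\be\label{germ}
f(z,w)=\big(z^k,\ \lambda z^{r(k-1)}w+P(z)\big),\qquad P=z^{rk}R .
\ee
As $f$ collapses $\{z=0\}$ to the origin, $r\geq1$ and $P(0)=0$.

\begin{Theorem}\label{inter}
A surface $S'$ is a partner of an intermediate Kato surface $S$ if and only if $S$ has index one, $0<\lambda<k^{-2}$, and $S'\cong S$ up to conjugation.
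\end{Theorem}

This is the combination of Propositions \ref{bound} and \ref{torelli}. Write $R=\sum_{l<rk}R_lz^{-l}$, and for $j\geq1$ not divisible by $k$ put
$$I_j=\sum_{n\geq0}\lambda^nR_{jk^n}.$$

\begin{Lemma}\label{conj}
If $\lambda\neq1$, the numbers $k,r,\lambda$ and $I_j$ determine the germ {\rm(\ref{germ})} up to conjugacy. In particular $P$ can be taken to be a polynomial.
\end{Lemma}
\pf Replacing $u$ by $u+\phi(z)$ adds $\phi(z^k)-\lambda\phi(z)$ to $R$. Every constant has this form. So does every holomorphic germ $\psi$ vanishing at $0$, with $\phi=-\sum_{n\geq 0}\lambda^{-n-1}\psi(z^{k^n})$, and so does $z^{-lk}-\lambda z^{-l}$. Hence two functions $R$ with the same $I_j$ differ by such a term. Their poles have order less than $rk$, so that of $\phi$ has order less than $r$. Thus $w\mapsto w+z^r\phi(z)$ is a change of coordinates fixing the origin. \epf

The necessity of the following bound is due to Apostolov and Dloussky \cite[Theorem 4.6]{ad22}. For sufficiency we construct locally conformally K\"ahler metrics of prescribed weight; Brunella's construction \cite{br11} gives all sufficiently small weights.

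\begin{Proposition}\label{bound}
An intermediate surface of index one has a partner if and only if $0<a<1/k$.
\end{Proposition}
\pf Let $\omega$ be as in Proposition \ref{dict}, so that $a>0$, and suppose $a=k^{-p}$ with $p\leq1$. The function $\log|z|$ extends to a negative plurisubharmonic function $G$ of weight $k$ on $\tilde S$. Put $\psi=-(-G)^p/p$, or $\psi=-\log(-G)$ if $p=0$. Then $dd^c\psi$ is a non-zero positive current and $d^c\psi\wedge\omega$ is $\gamma$-invariant. Stokes' theorem gives $\int_Sdd^c\psi\wedge\omega=0$, which is impossible for a taming form.

Conversely let $0<a<1/k$. By the main theorem of \cite{abd15}, a class VII surface with a NAC divisor $F\otimes K^*$ is bi-Hermitian if $F$ is the Lee bundle of a locally conformally K\"ahler metric. So it suffices to find a K\"ahler form of weight $a$ on $\tilde S$.

Take $P$ polynomial. Then $f$ is a $k$-sheeted covering of $\{0<|z|<1\}\times\c$ onto itself, and
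$$f^n(t,w)=(t^{k^n},\ \lambda^nt^{r(k^n-1)}w+P_n(t)),$$
with $P_n$ uniformly bounded on the unit disc because $\lambda<1$. Let $\psi(w)$ be smooth and subharmonic, strictly so at $0$, and equal to $\log|w|$ outside a small disc. Put
$$\rho=dd^c\psi,\qquad \Theta=\sum_{n\geq0}a^nf^n_*\rho=\rho+af_*\Theta .$$
The function $f^n_*\psi$ is a sum of $k^n$ terms, each of which is $O(n+1)$ locally uniformly. As $ak<1$, the positive current $\Theta$ has a continuous potential.

The coordinate $w$ is bounded on the support of $\Theta$. So the part of the support of $f_*\Theta$ over $|z|<\varepsilon$ shrinks to the origin as $\varepsilon\to0$, and that of $\Theta$ lies in a compact subset of $B$ for small $\varepsilon$. This has two consequences.
\begin{enumerate}
\item Near the origin $f^*f_*\Theta=\Theta$, because $f$ is injective on $B\setminus\{z=0\}$. Hence $f^*\Theta=f^*\rho+a\Theta$.
\item Near each point of $\pi^{-1}\{z=0\}$ other than $\iota(0)$, the current $\pi^*f_*f_*\Theta$ vanishes. So $\pi^*\Theta$ is there the smooth form $\pi^*\rho+a\,\iota_*\rho$.
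\end{enumerate}
On a small neighbourhood $B'$ of $0$ with $f(B')\subset B'$ set
$$\Lambda=\Theta+\sum_{n\geq1}a^{-n}f^{n*}\rho+dd^c\sum_{n\in\z}a^{-n}|z|^{2k^n}.$$
The first series converges smoothly because $Df(0)$ is nilpotent, and the second converges uniformly. We have $f^*\Lambda=a\Lambda$ and $\Lambda\geq\rho+dd^c|z|^2$.

The set $\pi^{-1}(B')\setminus\{\iota(0)\}$ is an open subset of $\tilde S$ whose translates cover $\tilde S$. So $\Lambda$ extends to a closed positive current of weight $a$ with continuous local potentials. It is strictly positive outside the disjoint translates of the compact set $A=\pi^{-1}(0)\setminus\iota(B')$. The usual construction of K\"ahler forms on blow-ups gives a closed $(1,1)$-form $\xi$ with compact support in $\pi^{-1}(B')$, positive along $\pi^{-1}(0)$. Cutting off a local potential inside $\iota(B')$, we make $\xi$ vanish near $\iota(0)$. It is then a form on $\tilde S$ which is positive along $A$ and whose support misses the other translates of $A$. Hence $\Lambda+\varepsilon\sum_n a^{-n}\gamma^{n*}\xi$ is strictly positive for small $\varepsilon>0$. Richberg's smoothing of continuous strictly plurisubharmonic functions \cite{ri68} proceeds by modifications in coordinate balls, so it can be carried out equivariantly. It gives the required K\"ahler form. \epf

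\noindent{\it Rigidity}

The idea is that $I_j$ is a period of the multivalued form $z^{j/k}\Omega$ which can be computed arbitrarily close to $D$, where $J_+$ and $J_-$ nearly agree.

\begin{Proposition}\label{torelli}
If $S_+$ is an intermediate Kato surface and $J_-=J_+$ along $\T$, then $S_-\cong S_+$.
\end{Proposition}
\pf {\it Step 1: common data.} By Lemma \ref{minimal}, $S_-$ is a Kato surface with the same oriented curves, and it has the same first Chern class. These data determine the basis (\ref{basis}) and the order of creation. So the two surfaces have the same $\gamma$, $n_j$, $\nu_j$ and $k$. The forms $\Omega_\pm$ have the same polar divisor and weight, so $r$ and $\lambda$ agree too, and $\lambda\neq1$ by Proposition \ref{bound}. By Lemma \ref{conj} we must prove that $I_j^+=I_j^-$. Shrinking the ball of $S_+$, we may assume $U:=U_+\subset U_-$.

The forms $\tau_\pm=dz_\pm/z_\pm$ extend to closed logarithmic forms of weight $k$ on $\tilde S_\pm$, with the same residues. Meridians generate $H_1(\tilde M\setminus\tilde D,\z)$, so $\tau_--\tau_+=dh$ on $\tilde M\setminus\tilde D$. After adding a constant, $h$ has weight $k$. On $U$ we have $z_-=c\,z_+e^h$ with $c^k=c$. We may replace $z_-$ by $z_-/c$ before choosing $w_-$, so that
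$$z_-=z_+e^h .$$
A local equation of $D_j$, for either complex structure, is comparable in modulus to the distance from $D_j$. Hence $\operatorname{Re}h$ is locally bounded on $\tilde M$.

\smallskip{\it Step 2: an estimate for $h$.} Let $Z=\T-D\geq0$, and let $s_\T,s_D,s_Z$ be the defining sections on $S_+$. We write $\lesssim$ for inequalities which hold up to a constant on compact subsets of $\tilde M$. We claim that
\be\label{est}
|h|\lesssim|s_Z| .
\ee
Since $\tau_\pm$ has type $(1,0)$ for $J_\pm$, on $S_+$ we have $\bar\partial h=\frac i2\,\tau_-\circ(J_+-J_-)$. In a smooth metric $|\tau_-|\lesssim|s_D|^{-1}$, and $|J_+-J_-|\lesssim|s_\T|$ by (\ref{diff}). So $\bar\partial h/s_Z$ is a bounded $(0,1)$-form on $S_+$ with values in $\mathcal N=\L(k)\otimes\mathcal O(-Z)$. It is $\bar\partial$-closed off $D$, and being bounded it is closed as a current.

No non-zero effective divisor on $S_+$ is homologically trivial. Therefore $\L(k)$, $\mathcal N$ and $K\otimes\mathcal N^*$ have no sections; the last is a flat twist of $\mathcal O(-D)$. Riemann--Roch gives $\chi(\mathcal N)=\frac12(K+D)\cdot D=0$, so $H^1(S_+,\mathcal N)=0$. Thus $\bar\partial h=s_Z\bar\partial g$ for a section $g$ of $\mathcal N$, which is continuous by elliptic regularity. The function $h-s_Zg$ is holomorphic off $\tilde D$ with locally bounded real part, so it extends to a section of $\L(k)$. Hence it vanishes, and (\ref{est}) follows.

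From now on we measure forms in the logarithmic metric, given by a Hermitian metric on $T_{S_+}(-\log D)$. In this metric $|\Omega_+|\lesssim|s_Z|^{-1}$ and smooth forms are locally bounded. So are both $\tau_\pm$, because the derivative of a local equation of $D_j$ along a smooth vector field tangent to $D_j$ vanishes on $D_j$.

\smallskip{\it Step 3: a multivalued form.} Fix $j$ not divisible by $k$, and put $q=j/k$. On $U\setminus\tilde D$ consider
$$\vartheta=z_-^qu_-\tau_--z_+^qu_+\tau_+,\qquad\text{where } z_-^q:=z_+^qe^{qh}.$$
It is $z_+^q$ times a single-valued form. Since $\Omega_-=\Omega_++\omega$, the estimate (\ref{est}) gives
\be\label{small}
d\vartheta=-z_+^q\big((e^{qh}-1)\Omega_++e^{qh}\omega\big),\qquad |d\vartheta|\lesssim|z_+|^q .
\ee

Choose $n\geq 1$ with $m:=jk^{n-1}>r$. Let $B_n$ be the ball of $S_+$ after the first $nb$ blow-ups, and let $O\in B_n$ be the next centre. Then $B_n\setminus\{O\}=U\setminus\bigcup_{i>nb}D_i$, and $\gamma^nU$ collapses to a neighbourhood of $O$. There we use the functions $z'=z\circ\gamma^{-n}$ and $w'=w\circ\gamma^{-n}$. For either sign,
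$$z=(z')^{k^n},\qquad u=\lambda^n\frac{w'}{(z')^r}+\sum_{i=0}^{n-1}\lambda^{n-1-i}R\big((z')^{k^i}\big),$$
and the coefficient of $(z')^{-m}$ in the last sum is $I_j$. Take the branch $z_+^q=(z_+')^m$. Since $h$ has weight $k$, we also have $z_-^q=(z_-')^m$. Hence, for either sign,
$$z^qu\,\tau=I_j\,\tau+\lambda^n(z')^{m-r}w'\,\tau+\text{an exact form}.$$
As $\tau_--\tau_+$ is exact, on $\gamma^nU\setminus\tilde D$ we obtain
$$\vartheta=(I_j^--I_j^+)\,\tau_++d\phi+\vartheta_1,\qquad |\vartheta_1|\lesssim|z_+'|,\qquad d\vartheta_1=d\vartheta .$$
Let $\chi$ be a smooth function on $B_n$ which vanishes near $O$ and equals $1$ outside a compact subset of this neighbourhood. Replace $\phi$ by $\chi\phi$ and $\vartheta_1$ by $\chi\vartheta_1$. This gives a form $\vartheta'$ on $B_n\setminus\{z_+=0\}$ with the same monodromy as $\vartheta$, such that
\be\label{final}
\vartheta'=(I_j^--I_j^+)\,\tau_+\ \text{ near }O,\qquad |d\vartheta'|\leq\text{const}\cdot|z_+|^{1/k^n}.
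\ee
By (\ref{small}) the inequality holds on compact subsets of $B_n$, in a logarithmic metric for the normal crossing curve $\{z_+=0\}$.

\smallskip{\it Step 4: Stokes' theorem.} Take a compact plumbing neighbourhood $N$ of the exceptional divisor of $B_n$. It consists of unit bidiscs at the nodes and smooth unit disc bundles over the rest, with $O$ in the second part. For $L\geq1$ define $\Psi_L:N\to N$ by applying $v\mapsto v|v|^{L-1}$ to both coordinates of each bidisc and to the fibres of the disc bundles. These formulas agree where the pieces meet. In the logarithmic metric $\Psi_L$ is Lipschitz with constant $O(L)$. On a compact subset of the interior of $N$, the function $|z_+\circ\Psi_L|$ decays exponentially in $L$.

Let $\ell$ be a small circle in the fibre over $O$. The function $z_+$ winds $k^n$ times along $\ell$. The interior of $N$ contains the preimage of a small ball $B'$, and $\pi_1(B'\setminus\{z_+=0\})=\z$. So there is a compact singular annulus $\Sigma$ in $B'\setminus\{z_+=0\}$ which joins $\ell$ to the $k^n$-th iterate of a generating loop $\ell_1$. As $qk^n$ is an integer, our branch of $\vartheta'$ continues to a single-valued form along $\Psi_L\Sigma$.

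Each turn around $\Psi_L\ell_1$ multiplies $\vartheta'$ by $e^{2\pi iq}$, a non-trivial $k$-th root of unity. So the integral of $\vartheta'$ over the $k^n$-th iterate is zero. By (\ref{final}),
$$2\pi k^n\,|I_j^--I_j^+|=\Big|\int_{\Psi_L\ell}\vartheta'\Big|=\Big|\int_{\Psi_L\Sigma}d\vartheta'\Big|=O(L^2e^{-cL})$$
for some $c>0$. Letting $L\to\infty$ gives $I_j^+=I_j^-$. \epf

\noindent{\bf Concluding remarks.} A Kato surface has a non-minimal partner exactly when it is a parabolic Inoue surface of real type, and every other Kato surface has at most one partner up to conjugation. Read from the other side, Theorem \ref{main} also says which blown-up Hopf surfaces have a Kato partner. We have not classified the pairs in which neither surface is a Kato surface, such as pairs of blown-up Hopf surfaces or of blown-up Kato surfaces. Theorem \ref{main} shows that this problem does not reduce to minimal models. \hfill$\bigtriangleup$

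\end{document}
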